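\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\SA}{\mathscr A}
\newcommand{\Aal}{\mathscr A_{al}}
\newcommand{\dal}{\mathfrak d_{al}}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sg}{\mathsf g}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
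\newcommand{\sQ}{\mathsf Q}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the local Noether theorem\\ and of the invariance of higher Berry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapustin and Sopenko attached a cohomology class of degree $d+2$, ordinary or equivariant, to every smooth family of gapped states of a $d$-dimensional quantum lattice system. Their construction rests on the exactness of two complexes of currents. We give a short self-contained proof of exactness and of the invariance of the class, in the original generality. Locality is measured one site at a time. The brick expansion is then replaced by a telescoping sum, and the necessary propagation bound follows from Gronwall's inequality. A single iteration constructs the class and shows that it does not depend on the solution of the Maurer-Cartan equation.
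\end{abstract}

\section{Introduction}

The Berry curvature of a family of many-body ground states diverges with the volume. Kitaev \cite{KitaevTalk} and Kapustin and Spodyneiko \cite{KSp} found that in $d$ dimensions it has a finite descendant, a closed $(d+2)$-form on the parameter space. Kapustin and Sopenko \cite{KS} constructed this form for infinite systems whose interactions decay faster than any power of the distance. Their result has three parts. The complex formed by Hamiltonians, densities, currents and higher currents is exact; this is the local Noether theorem (Theorems 1, 2 and Section 3.3 of \cite{KS}). So is the subcomplex preserving a gapped state, or a smooth family of such states (Theorems 3 and 4). Finally, the form obtained by solving a Maurer-Cartan equation in this subcomplex has a cohomology class which depends only on the family (Theorem 5, and Section 4.4 for the equivariant case).

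The proof in \cite{KS} expands observables over rectangular bricks, controls the expansion by M\"obius inversion, and passes between three families of norms. It imports two Lieb-Robinson bounds, one of which requires the construction of reproducing decay functions. It compares solutions of the Maurer-Cartan equation by interpolating between them in space and using local computability of the form. Later work has extended the theory and recast it in terms of cosheaves \cite{AKS,AKY,Kubota}, while keeping the brick expansion as its foundation.

In this paper we prove all three parts without these tools. Let $\Pi_k$ be the normalized partial trace at the site $k$. We measure locality by the numbers
\[
\rho_k(A)=\|A-\Pi_kA\|,
\]
and, having numbered the sites in any order, we split a traceless observable into the telescoping sum of the terms $P_jA=\Pi_1\cdots\Pi_{j-1}(1-\Pi_j)A$. The local Noether theorem then reduces to the evident inequality
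\[
\rho_k(P_jA)\le 2\min(\rho_j(A),\rho_k(A)).
\]
Under a finite-range evolution the same numbers obey a closed integral inequality, which gives all the control of the dynamics that we need. To compare two solutions of the Maurer-Cartan equation, we join them by a straight line and apply to this line the iteration that proves existence. We use no estimate from the literature on lattice systems. Apart from textbook analysis, the only outside input is Hopf's theorem on maps of spheres.

Several ingredients are borrowed. The complexes, the Maurer-Cartan equation and the algebraic shape of the homotopies (\ref{eq:h}) and (\ref{eq:hpsi}) are due to \cite{KS}, as is the passage to families by parallel transport. The integral transforms in (\ref{eq:hpsi}) go back to \cite{HW,KitaevAnyons,Osborne}. The seminorms $\rho_k$ are familiar from quantum stochastic dynamics \cite{MZ}. The telescoping sum is a martingale decomposition, akin to constructions of potentials in classical statistical mechanics \cite{Kozlov}. Our propagation bound combines the argument of \cite{LR,NOS} with the separation of short and long ranges used in \cite{FGCG,MKN}; a bound of the same kind is derived from Lieb-Robinson estimates in \cite{BTW}. The iteration is of the type used by Fedosov \cite{Fedosov}, and interpolation over a cylinder is standard in Chern-Weil theory. What is new here is the proof, not the theorems. We do not revisit the examples of \cite{KS}.

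Section 2 fixes the norms. Section 3 proves the local Noether theorem. Section 4 treats gapped states, their families, and the ordinary and equivariant Berry classes. Appendix A proves the propagation bound. Appendix B, on which nothing else depends, checks that our space of derivations is the one defined by bricks.

\section{Preliminaries}

\subsection{The lattice}

Throughout, $\Lambda\subset\RR^d$ is a Delone set and $d\ge1$.\footnote{For $d=0$ there is a single site, and the same proofs apply with everything about partitions omitted.} We use only that a ball of radius $r$ contains at most $C(1+r)^d$ sites, so that $\sum_{l\in\Lambda}(1+|l-x|)^{-d-1}$ is bounded uniformly in $x$. We fix a numbering of the sites, and $j<k$ refers to it. If $J,K$ are tuples of sites, $\diam(J,K,k)$ is the diameter of the set of all sites listed. A quantity is $O(r^{-\infty})$ if it is at most $C_p(1+r)^{-p}$ for every $p$. Constants may change from line to line, but never depend on sites.

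\subsection{Observables}

Each site carries a full matrix algebra, whose size may vary without bound, and $\SA$ is the $C^*$-tensor product of these algebras. Let $\Pi_kA=\int UAU^*\,dU$ be the Haar average over the unitaries at $k$. For $S\subset\Lambda$ put $\Pi_S=\prod_{k\in S}\Pi_k$, infinite products being strong limits. These maps are commuting contractions. The range of $\Pi_S$ consists of the observables supported outside $S$, and $\Pi_\Lambda$ is the normalized trace. The seminorms $\rho_k(A)=\|A-\Pi_kA\|$ satisfy
\begin{equation}\label{eq:rho}
\rho_k(A)\le2\|A\|,\qquad \rho_k(\Pi_SA)\le\rho_k(A),\qquad \|A-\Pi_SA\|\le\sum_{k\in S}\rho_k(A).
\end{equation}
The last inequality follows by averaging over one site at a time. For $x\in\Lambda$ and $p\ge0$ set
\[
\|A\|_{x,p}=\sup_k\,(1+|k-x|)^p\rho_k(A).
\]

\begin{definition}
The almost local algebra $\Aal$ consists of the $A\in\SA$ with $\|A\|_{x,p}<\infty$ for all $p$. Its traceless anti-self-adjoint part is denoted $\dal$.
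\end{definition}

On $\dal$ we have $\|A\|\le C\|A\|_{x,d+1}$ by (\ref{eq:rho}). So $\dal$ is a Fr\'echet space, whose topology does not depend on $x$. The first inequality in (\ref{eq:rho}) also gives
\begin{equation}\label{eq:interp}
\|A\|_{x,p}^2\le2\|A\|\,\|A\|_{x,2p}.
\end{equation}

The norms of \cite{KS} are built from the distance $f_x(A,r)$ between $A$ and the observables supported in the open ball of radius $r$ about $x$. Since $\rho_k(A)\le2f_x(A,|k-x|)$ and $f_x(A,r)\le\sum_{|k-x|\ge r}\rho_k(A)$, the two families of norms are equivalent, uniformly in $x$.

\section{Complexes of currents}

\subsection{Definition of the complex}

\begin{definition}
For $n\ge1$, let $\N_n$ be the Fr\'echet space of skew-symmetric functions $\sa:\Lambda^n\to\dal$ for which all the norms
\[
\|\sa\|_p=\sup_{J,k}\,(1+\diam(J,k))^p\rho_k(\sa_J)
\]
are finite. Its elements are called chains. A chain has finite range if $\rho_k(\sa_J)=0$ whenever $\diam(J,k)$ exceeds some constant.
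\end{definition}

By the triangle inequality,
\begin{equation}\label{eq:chainnorm}
\|\sa\|_p\ \text{ is within a factor $2^p$ of }\ \sup_J\max_{x\in J}\|\sa_J\|_{x,p}.
\end{equation}
Thus $\N_n$ is the space $C_{n-1}(\dal)$ of \cite{KS}, and the finite-range chains are the uniformly local ones.

Define the truncation $\sa^r$ by averaging $\sa_J$ over all sites $l$ with $\diam(J,l)\ge r$. By (\ref{eq:rho}),
\begin{equation}\label{eq:trunc}
\|\sa_J-\sa^r_J\|\le C\|\sa\|_{p+d+1}(1+r)^{-p}.
\end{equation}

\begin{lemma}\label{lem:comm}
For any two chains and any $p$,
\[
\rho_k([\sa_J,\sfb_K])\le C_p\|\sa\|_{p+d+1}\|\sfb\|_{p+d+1}(1+\diam(J,K,k))^{-p}.
\]
\end{lemma}

\begin{proof}
Let $3r=\diam(J,K,k)$. If $\rho_k([\sa^r_J,\sfb^r_K])$ were nonzero, the supports of $\sa^r_J$ and $\sfb^r_K$ would meet and one of them would contain $k$. This would force $\diam(J,K,k)<3r$. Hence $\rho_k([\sa_J,\sfb_K])\le2\|[\sa_J,\sfb_K]-[\sa^r_J,\sfb^r_K]\|$, and (\ref{eq:trunc}) applies.
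\end{proof}

Introduce anticommuting variables $e_j$, $j\in\Lambda$, and write $\sa=\sum_J\sa_Je_J$, summed over increasing tuples. The boundary is $\p=\sum_j\p/\p e_j$, and the bracket is the commutator:\footnote{The bracket is normalized so that the Leibniz rule holds, as in \cite{AKS}. All signs follow the Koszul rule.}
\[
(\p\sa)_J=\sum_j\sa_{jJ},\qquad \{\sa,\sfb\}=\sum_{J,K}[\sa_J,\sfb_K]\,e_Je_K.
\]
For $n\ge2$, the map $\p:\N_n\to\N_{n-1}$ is continuous because the sum over $j$ costs only $d+1$ powers of decay. The bracket is continuous by Lemma \ref{lem:comm}.

Next, regard $B\in\dal$ as a chain with one nonzero component, at $x$. For $\sa\in\N_1$, Lemma \ref{lem:comm} gives
\begin{equation}\label{eq:der}
\sum_j\|[\sa_j,B]\|_{x,p}\le C_p\|\sa\|_{p+2d+2}\|B\|_{x,p+2d+2}.
\end{equation}
So $\p\sa=\sum_j[\sa_j,\cdot\,]$ is a continuous derivation of $\Aal$. Let $\N_0$ be the space of these derivations, with the quotient topology from $\N_1$. It is a Fr\'echet space, since $\ker\p$ is closed by (\ref{eq:der}). A derivation has finite range if it is the boundary of a finite-range chain.

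Put $\p=0$ on $\N_0$, and for $\sF\in\N_0$ put $\{\sF,\sfb\}_K=\sF(\sfb_K)$. For $\sfb\in\N_1$ the commutator of $\sF$ and $\p\sfb$ equals $\p\{\sF,\sfb\}$, and we take it as the bracket on $\N_0$. These brackets are continuous by (\ref{eq:chainnorm}) and (\ref{eq:der}). All sums converge absolutely, so $\p^2=0$, the Jacobi identity and the Leibniz rule can be checked term by term. We obtain a differential graded Lie algebra
\[
\N:\qquad\cdots\xrightarrow{\ \p\ }\N_2\xrightarrow{\ \p\ }\N_1\xrightarrow{\ \p\ }\N_0\longrightarrow0,
\]
with $\N_n$ in degree $-n$. This is the Noether complex.

\subsection{Homology}

By a \emph{contraction} of $\N$ we mean continuous linear maps $h:\N_n\to\N_{n+1}$, $n\ge0$, with $\p h+h\p=1$.

\begin{theorem}[Local Noether theorem]\label{thm:noether}
The complex $\N$ has a contraction $h$ which preserves the property of having finite range. In particular, $\N$ and its finite-range subcomplex are exact.
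\end{theorem}

\begin{proof}
Let $\Pi_{<j}$ be the average over the sites preceding $j$, and let $P_j=\Pi_{<j}(1-\Pi_j)$. The sum $\sum_jP_jA$ telescopes to $A-\Pi_\Lambda A$, which is $A$ for $A\in\dal$. For $n\ge1$ define $h=\sum_je_jP_j$, that is,
\begin{equation}\label{eq:h}
(h\sa)_{j_0\ldots j_n}=\sum_{i=0}^n(-1)^iP_{j_i}\,\sa_{j_0\ldots\widehat{j_i}\ldots j_n}.
\end{equation}
Since $(1-\Pi_k)P_j=\Pi_{<j}(1-\Pi_j)(1-\Pi_k)$ and the factors commute,
\[
\rho_k(P_j\sa_J)\le2\min\bigl(\rho_j(\sa_J),\rho_k(\sa_J)\bigr).
\]
One of $\diam(J,j)$ and $\diam(J,k)$ is at least half of $\diam(J,j,k)$. Therefore $\|h\sa\|_p\le(n+1)2^{p+1}\|\sa\|_p$, and $h$ at most doubles the range.

Sum (\ref{eq:h}) over $j_0$. The term $i=0$ gives $\sa$. For $n\ge2$ the other terms give $-h\p\sa$, as required. For $n=1$ the result is
\[
(\p h\sa)_j=\sa_j-\sum_kP_j\sa_k .
\]
Now $(1-\Pi_j)A=\int[A,U]U^*\,dU$, where $U$ runs over the unitaries at $j$. So the last sum depends only on the derivation $\sF=\p\sa$, and we may define
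\[
(h\sF)_j=\Pi_{<j}\int\sF(U)U^*\,dU=\sum_kP_j\sa_k.
\]
Then $h\p=1-\p h$ on $\N_1$. This shows that $h:\N_0\to\N_1$ is continuous and preserves finite range. Applying $\p$ gives $\p h=1$ on $\N_0$.
\end{proof}

\subsection{Integration}

For $S\subset\Lambda$, let $S^\infty\subset\Sph^{d-1}$ be the closed set of limits of $j/|j|$ along sequences in $S$ tending to infinity. Call $S_1,\ldots,S_n$ \emph{transverse} if $\bigcap_iS_i^\infty=\emptyset$.

\begin{lemma}\label{lem:int}
If $S_1,\ldots,S_n$ are transverse, then the sum
\[
\sa(S_1,\ldots,S_n)=\sum_{J\in S_1\times\cdots\times S_n}\sa_J
\]
converges absolutely in $\dal$ and depends continuously on $\sa\in\N_n$.
\end{lemma}

\begin{proof}
The ratio $(1+\diam J)/(1+|j_1|)$ is bounded below on $S_1\times\cdots\times S_n$. Otherwise, along some sequence all the $j_i$ would tend to infinity in one common direction. For fixed $x$, it follows that $1+\diam(J,k)$ dominates a positive multiple of $1+\max(|j_1|,\ldots,|j_n|,|k-x|)$. Hence $\sum_J\|\sa_J\|_{x,p}\le C_p\|\sa\|_{p+nd+1}$.
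\end{proof}

This sum is additive and alternating in the sets, and $(\p\sa)(S_1,\ldots,S_n)=\sa(\Lambda,S_1,\ldots,S_n)$ for $\sa\in\N_{n+1}$.

Let $\Sigma=\{t\in\RR^{d+1}:\min_it_i=0,\ \sum_it_i=1\}$ be the boundary of the $d$-simplex. A partition $(S_0,\ldots,S_d)$ of $\Lambda$ is \emph{subordinate} to a continuous map $u:\Sph^{d-1}\to\Sigma$ if $u_i=0$ on $S_i^\infty$ for each $i$. Its parts are then transverse. We call it \emph{conical} if $u$ is a homeomorphism, and its \emph{orientation} is that of $u$. The conical partitions of \cite{KS} are of this kind: there $u$ is the triangulation of the sphere, and outside a bounded set $S_i$ lies in a cone, with arbitrary apex, over the face $\{u_i=0\}$.

\subsection{Locally generated automorphisms}

The following facts about the dynamics are proved in Appendix \ref{app:flow}. Put $\nu=2d+3$.

\begin{prop}\label{prop:flow}
A bounded continuous curve $\sF_t$ in $\N_0$ generates $*$-automorphisms $\alpha_{t,s}$ of $\SA$, called its flow, with $\alpha_{t,u}\alpha_{u,s}=\alpha_{t,s}$ and the following properties.
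\begin{itemize}
\item[(a)] For $A\in\dal$,
\begin{equation}\label{eq:flow}
\|\alpha_{t,s}A\|_{x,p}\le C_p(1+|t-s|)^{\nu p}\|A\|_{x,\nu p+d+1}.
\end{equation}
The constants are uniform when the $\sF_t$ range over a bounded set.
\item[(b)] Acting on the components of chains, and on derivations by conjugation, the $\alpha_{t,s}$ are automorphisms of $\N$, and
\[
\tfrac{\p}{\p t}\alpha_{t,s}\sa=\{\sF_t,\alpha_{t,s}\sa\},\qquad \tfrac{\p}{\p s}\alpha_{t,s}\sa=-\alpha_{t,s}\{\sF_s,\sa\}.
\]
\item[(c)] If $\sF^m_t$ is smooth in $t\in[0,1]$ and a parameter $m$, and $\sa(m)$ is smooth, then $\alpha^m_{t,s}\sa(m)$ is smooth in $m$.
\end{itemize}
\end{prop}

\section{Invariants of families of gapped states}

\subsection{Complexes associated to gapped states}

A derivation $\sF$ \emph{preserves} a state $\psi$ if $\psi\circ\sF=0$. An observable $A$ preserves $\psi$ if $[A,\cdot\,]$ does, and a chain preserves $\psi$ if all its components do. Sums and commutators of derivations preserving $\psi$ again preserve it. So the elements preserving $\psi$ form a closed differential graded Lie subalgebra $\N^\psi\subset\N$.

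\begin{definition}
A state $\psi$ is gapped if there are $\sH\in\N_0$ and $\Delta>0$ such that, for all $A\in\Aal$,
\begin{equation}\label{eq:gap}
-i\,\psi(A^*\sH(A))\ge\Delta\bigl(\psi(A^*A)-|\psi(A)|^2\bigr).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:gapped}
If $\psi$ is gapped, then $\N$ has a contraction $h^\psi$ which preserves $\N^\psi$. In particular, $\N^\psi$ is exact.
\end{theorem}

\begin{proof}
Let $\alpha_t=\alpha_{t,0}$ be the flow of $\sH$. The left side of (\ref{eq:gap}) is real, so $\psi(\sH(A^*A))=0$. By polarization $\sH$ preserves $\psi$, and hence $\psi\circ\alpha_t=\psi$. In the GNS representation $(\pi,\Omega)$, write $\pi(\alpha_tA)\Omega=e^{it\hat H}\pi(A)\Omega$. The subspace $\pi(\Aal)\Omega$ is dense, lies in the domain of $\hat H$, and is invariant under $e^{it\hat H}$. It is therefore a core \cite[Theorem VIII.11]{RS}. Thus (\ref{eq:gap}) says that $\hat H\ge\Delta$ on $\Omega^\perp$, while $\hat H\Omega=0$.

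Choose a real Schwartz function $w$ whose Fourier transform equals $1$ at $0$ and vanishes outside $(-\Delta,\Delta)$. Put
\[
T=\int w(t)\,\alpha_t\,dt,\qquad \cI=-\int w(t)\int_0^t\alpha_s\,ds\,dt.
\]
By Proposition \ref{prop:flow} these are continuous operators on $\N$. They commute with $\p$, preserve $\N^\psi$, and satisfy
\begin{equation}\label{eq:TI}
\sa=T\sa+\cI\{\sH,\sa\}.
\end{equation}
By the spectral theorem, $\pi(TA)\Omega=\psi(A)\Omega$. For $A\in\dal$ the operator $\pi(TA)$ is anti-self-adjoint, so it commutes with the projection onto $\Omega$. Hence $T$ maps $\N_n$ into $\N_n^\psi$ for $n\ge1$.

In particular $\eta=Th\sH$ lies in $\N_1^\psi$, and $\p\eta=T\sH=\sH$ by (\ref{eq:TI}). Set
\begin{equation}\label{eq:hpsi}
h^\psi\sa=Th\sa+\cI\{\eta,\sa\}.
\end{equation}
Both terms preserve $\N^\psi$. By the Leibniz rule, $(\p h^\psi+h^\psi\p)\sa=T\sa+\cI\{\sH,\sa\}=\sa$.
\end{proof}

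\subsection{Smooth families of states}

Let $\psi_m$ be a family of states over a manifold $M$. For a form $B$ on $M$ with values in observables, $\av B$ denotes its pointwise expectation.

\begin{definition}
A connection for $\psi$ is a form $\sG\in\Omega^1(M,\N_0)$ such that $\dd\av A=\av{\sG(A)}$ for every $A\in\Aal$. The family is smooth if it has a connection.
\end{definition}

Put $D=\dd+\{\sG,\cdot\,\}$. Since states have norm one, the product rule applies and gives
\begin{equation}\label{eq:product}
\dd\av B=\av{DB},\qquad B\in\Omega^\bullet(M,\dal).
\end{equation}
By iteration, $\av B$ is smooth. If $m(t)$ is a path and $\alpha$ is the flow of $-\sG(\dot m(t))$, the same rule shows that $\psi_{m(t)}\circ\alpha_{t,0}$ is constant. This integrated form of the condition is the definition used in \cite{KS}; differentiating it gives back ours.

Let $\Omega^\bullet(M,\N^\psi)$ consist of the forms whose values at each $m$ lie in $\N^{\psi_m}$.

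\begin{theorem}\label{thm:family}
For a smooth family of gapped states there are contractions $h_m$ of $\N$, preserving $\N^{\psi_m}$, such that $h_m\sa(m)$ is smooth whenever $\sa(m)$ is. Applied pointwise, they give a continuous contracting homotopy $h_M$ of the complex $(\Omega^\bullet(M,\N^\psi),\p)$.
\end{theorem}

\begin{proof}
On a coordinate ball with center $o$, let $\beta_m=\alpha_{1,0}$ be the flow just described along the radius from $o$ to $m$. Then $\psi_m\circ\beta_m=\psi_o$, so $\beta_m$ maps $\N^{\psi_o}$ onto $\N^{\psi_m}$. By Proposition \ref{prop:flow}(c), the maps $\beta_mh^{\psi_o}\beta_m^{-1}$ have the required properties on the ball. These properties survive gluing by a partition of unity. Continuity of $h_M$ follows from that of each $h_m$ by the closed graph theorem.
\end{proof}

\subsection{Higher Berry classes}\label{sec:berry}

Fix a smooth family of gapped states. Let $\E=\prod_n\Omega^\bullet(M,\N_n)$, with differential $\dd+\p$, and let $\E^\psi=\prod_n\Omega^\bullet(M,\N_n^\psi)$. A $q$-form with values in $\N_n$ has degree $q-n$ and \emph{weight} $n$. Call an element of degree one \emph{admissible} if it has the form
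\[
\sX=\sG+\sg,\qquad \sg=\sum_{n\ge1}\sg_n,\qquad \sg_n\in\Omega^{n+1}(M,\N_n^\psi),
\]
where $\sG$ is a connection for $\psi$. Its curvature is
\[
\cF(\sX)=(\dd+\p)\sX+\tfrac12\{\sX,\sX\}=\cF(\sG)+D\sg+\p\sg+\tfrac12\{\sg,\sg\},
\]
and it obeys the Bianchi identity
\begin{equation}\label{eq:bianchi}
(\dd+\p)\cF(\sX)+\{\sX,\cF(\sX)\}=0.
\end{equation}
A \emph{solution} is an admissible $\sX$ satisfying the Maurer-Cartan equation $\cF(\sX)=0$. These are the elements $\sG^\bullet$ of \cite{KS}.

\begin{lemma}\label{lem:iter}
Starting from any admissible $\sX$, the iteration
\[
\sX\longmapsto\sX-h_M\cF(\sX)
\]
stabilizes in each weight. Its limit is a solution with the same connection.
\end{lemma}

\begin{proof}
We first check that $\cF(\sX)\in\E^\psi$. Let $B\in\dal$ be constant. By (\ref{eq:product}),
\begin{equation}\label{eq:curv}
\av{\{\cF(\sG),B\}}=\av{D^2B}=\dd^2\av B=0.
\end{equation}
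Also, differentiating $\av{\{\sg,B\}}=0$ componentwise gives $\av{\{D\sg,B\}}=0$, since $\av{\{\sg,DB\}}=0$. The remaining terms $\p\sg$ and $\{\sg,\sg\}$ lie in $\E^\psi$ as well.

Now suppose that $\cF=\cF(\sX)$ has no terms of weight less than $n$. The part of (\ref{eq:bianchi}) of weight $n-1$ says that $\p\cF_n=0$. The correction $\sY=h_M\cF$ lies in $\E^\psi$ and has only weights greater than $n$. So $\sX-\sY$ is admissible, and modulo such weights
\[
\cF(\sX-\sY)\equiv\cF_n-\p h_M\cF_n=h_M\p\cF_n=0.
\]
Induction on $n$, starting from $n=0$, completes the proof.
\end{proof}

Given a solution and transverse sets $S_1,\ldots,S_n$, write
\[
c(S_1,\ldots,S_n)=\av{\sg_n(S_1,\ldots,S_n)}\in\Omega^{n+1}(M,i\RR).
\]
Take the weight $n$ part of the Maurer-Cartan equation, sum it over these sets, and take the expectation. The term $\{\sg,\sg\}$ drops out because $\sg$ preserves $\psi$. By (\ref{eq:product}), what remains is
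\begin{equation}\label{eq:descent}
\dd\,c(S_1,\ldots,S_n)=\pm\,c(\Lambda,S_1,\ldots,S_n).
\end{equation}

\begin{theorem}\label{thm:berry}
Every connection for a smooth family of gapped states extends to a solution. For any solution and any conical partition, the form $f=c(S_0,\ldots,S_d)$ is closed. Its class $[f]\in H^{d+2}(M,i\RR)$ depends only on the family and on the orientation of the partition.
\end{theorem}

\begin{proof}
Existence is Lemma \ref{lem:iter} applied to $\sX=\sG$. By (\ref{eq:descent}) and skew-symmetry,
\[
\dd f=\pm\sum_ic(S_i,S_0,\ldots,S_d)=0.
\]

\emph{Independence of the solution.} Let $\sX_0,\sX_1$ be solutions, possibly with different connections. Pull back the family and $h_M$ to $M\times[0,1]$, and apply Lemma \ref{lem:iter} to the admissible element $(1-s)\sX_0+s\sX_1$. The iteration commutes with restriction to the ends $s=0,1$, where it changes nothing. We get a solution on the cylinder which restricts to $\sX_0$ and $\sX_1$. Its form $\tilde f$ is closed and restricts to $f_0$ and $f_1$. Hence $f_1-f_0=\dd\int_0^1\iota_{\p/\p s}\tilde f\,ds$.

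\emph{Independence of the partition.} Suppose a set $Z\subset S_1$ is moved to $S_0$, and that $Z,S_2,\ldots,S_d$ are transverse. By additivity and skew-symmetry, $f$ changes by
\[
-c(S_0\cup S_1,Z,S_2,\ldots,S_d)=-c(\Lambda,Z,S_2,\ldots,S_d),
\]
which is exact by (\ref{eq:descent}). The same holds for any other pair of parts.

Next, let $(S_i)$ and $(S_i')$ be subordinate to maps $u$ and $u'$ with $|u_i-u_i'|<1/(d+1)$ everywhere. Then $u_i<1/(d+1)$ on $(S_i\cup S_i')^\infty$. As $\sum_iu_i=1$, the sets $S_i\cup S_i'$ are transverse. Pass from $(S_i)$ to $(S_i')$ by moving the sets $S_a\cap S_b'$, $a\ne b$, one at a time. At every stage the $i$-th part lies in $S_i\cup S_i'$, and the set being moved lies in both the $a$-th and the $b$-th of these unions. So each move is of the kind just considered, and $[f]$ is unchanged.

Every continuous $u$ has a subordinate partition: assign $j\neq0$ to the least $i$ with $u_i(j/|j|)=0$, and the origin arbitrarily. Cutting a homotopy into small steps, we see that $[f]$ depends only on the homotopy class of $u$. For $d\ge2$, maps $\Sph^{d-1}\to\Sigma$ of equal degree are homotopic by Hopf's theorem \cite[Corollary 4.25]{Hatcher}. For $d=1$, the orientation determines $u$.
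\end{proof}

\begin{remark}
Solutions pull back to solutions, so $[f]$ is natural in $M$ and invariant under smooth homotopies of the family. If $\beta$ is a locally generated automorphism, then $\beta^{-1}\sX$ is a solution for $\psi\circ\beta$ with the same form $f$.
\end{remark}

\subsection{Equivariant higher Berry classes}

Let a compact Lie group $G$ act on $M$, and on $\SA$ by on-site automorphisms $\gamma^g$. For $\xi\in\mathfrak g$, let $v_\xi$ be the vector field and $\sQ_\xi$ the derivation generating the action of $\exp t\xi$. As in \cite{KS}, we assume that $\sQ_\xi\in\N_0$ and that $\psi_m\circ\gamma^g=\psi_{g^{-1}m}$.

Let $\E_G$ consist of the $\N$-valued forms depending polynomially on $\xi$, in each weight, such that $g^*\sa(\Ad_g\xi)=\gamma^g\sa(\xi)$. Linear functions of $\xi$ have degree two, and $\dd_C=\dd+\iota_v$ is the Cartan differential. An element of $\E_G$ of degree one is admissible if its weight zero part is a connection and its other parts preserve $\psi$. A solution is now an admissible zero of
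\[
\cF(\sX)=(\dd_C+\p)\sX+\tfrac12\{\sX,\sX\}+\sQ.
\]

\begin{theorem}\label{thm:equiv}
For a smooth equivariant family of gapped states, solutions exist. The form $f=c(S_0,\ldots,S_d)$ is $\dd_C$-closed, and its class in $H_G^{d+2}(M,i\RR)$ depends only on the family and on the orientation of the conical partition.
\end{theorem}

\begin{proof}
We check the ingredients of Section \ref{sec:berry} with $\dd_C$ in place of $\dd$.

The $\gamma^g$ commute with every $\Pi_k$, so they preserve the norms of chains. They depend continuously on $g$, because $\gamma^{\exp t\xi}$ is the flow of $\sQ_\xi$. Thus $G$ acts continuously on $\N$-valued forms. This action preserves the set of connections and the set of families $h_m$ allowed in Theorem \ref{thm:family}. Both sets are convex, so averaging over $G$ gives an invariant connection and an equivariant $h_M$.

Formula (\ref{eq:product}) holds with $\dd_C$ and $D=\dd_C+\{\sG,\cdot\,\}$, since $\iota_v$ commutes with expectations. Equivariance of $\psi$ gives $\mathcal L_v\av B=-\av{\sQ(B)}$ for constant $B$. So (\ref{eq:curv}) becomes
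\[
\av{\{\cF(\sG),B\}}=\dd_C^2\av B+\av{\sQ(B)}=0.
\]
On $\E_G$ we have $(\dd_C+\p)^2=\mathcal L_v=\{\sQ,\cdot\,\}$, and $(\dd_C+\p)\sQ=0$. The two new terms in the Bianchi identity are therefore $\{\sQ,\sX\}$ and $\{\sX,\sQ\}$, which cancel.

Finally, $\iota_v$ does not change weights and $\sQ$ has weight zero. The proofs of Lemma \ref{lem:iter} and Theorem \ref{thm:berry} now apply word for word, with $G$ acting trivially on $[0,1]$.
\end{proof}

\appendix

\section{The propagation bound}\label{app:flow}

We prove Proposition \ref{prop:flow}. If $\alpha$ and $\alpha'$ are the flows of $\sF$ and $\sF'$, differentiating $\alpha'_{t,u}\alpha_{u,s}A$ in $u$ gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
\alpha'_{t,s}A-\alpha_{t,s}A=\int_s^t\alpha'_{t,u}(\sF'_u-\sF_u)(\alpha_{u,s}A)\,du.
\end{equation}
Write $\sF_t=\p\sfb(t)$ with $\sfb(t)=h\sF_t$. The constants below depend on $\sfb$ only through bounds on its norms.

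\subsection{Finite sums}

Suppose first that $\sfb_j=0$ outside a finite set of sites. Then $\sF_t$ is a bounded inner derivation, so the flow exists. To prove (\ref{eq:flow}) we may take $s=0\le t$ and $\|A\|_{x,\nu p+d+1}\le1$. Fix $R\ge1+t$. Let $B(u)$, $0\le u\le t$, be the local observable which solves
\[
\dot B=\sum_j[\sfb_j^R,B],\qquad B(0)=\Pi_{\{l:\,|l-x|\ge R\}}A.
\]
Fix a site $k$. The sum $K=\sum_{|j-k|\ge R}\sfb_j^R$ is supported away from $k$, so $[K,\cdot\,]$ commutes with $\Pi_k$. Hence $Y=B-\Pi_kB$ satisfies
\[
\dot Y=[K,Y]+(1-\Pi_k)\sum_{|j-k|<R}[\sfb_j^R,B].
\]
The first term generates isometries. In the second, $\|[\sfb_j^R,B]\|\le2\|\sfb_j\|\sum_{|l-j|<R}\rho_l(B)$ by (\ref{eq:rho}). Therefore
\[
\rho_k(B(u))\le\rho_k(B(0))+CR^{2d}\int_0^u\max_{|l-k|<2R}\rho_l(B(u'))\,du'.
\]
Gronwall's inequality for $\max_ke^{|k-x|/R}\rho_k(B(u))$ now gives
\begin{equation}\label{eq:gronwall}
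\rho_k(B(u))\le C\exp\bigl(CR^{2d+1}-|k-x|/R\bigr).
\end{equation}
This is at most $Ce^{-|k-x|/2R}$ when $|k-x|\ge2CR^{2d+2}$, and $\rho_k(B(u))\le2\|A\|$ always. So $\|B(u)\|_{x,q}\le C_qR^{(2d+2)q}$ for every $q$.

On the other hand, $\|\sfb-\sfb^R\|_q=O(R^{-\infty})$ for every $q$, by (\ref{eq:trunc}) and (\ref{eq:interp}). Thus (\ref{eq:duhamel}) and (\ref{eq:der}) give
\[
\|\alpha_{t,0}A-B(t)\|\le\|A-B(0)\|+\int_0^t\|\p(\sfb-\sfb^R)(B(u))\|\,du\le C_pR^{-\nu p}.
\]
If $|k-x|\ge(1+t)^\nu$, choose $R=|k-x|^{1/\nu}$. The exponent in (\ref{eq:gronwall}) is then $CR^{2d+1}-R^{2d+2}$, and we obtain $\rho_k(\alpha_{t,0}A)\le C_p|k-x|^{-p}$. For the remaining $k$, use $\rho_k(\alpha_{t,0}A)\le2\|A\|$. This proves (\ref{eq:flow}).

\subsection{Infinite sums}

In general, let $\alpha^L$ be the flow of $\sum_{|j|\le L}[\sfb_j,\cdot\,]$. These flows satisfy (\ref{eq:flow}) uniformly in $L$. For $L'>L$ and $A\in\dal$,
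\[
\|\alpha^{L'}_{t,s}A-\alpha^L_{t,s}A\|\le\Bigl|\int_s^t\sum_{|j|>L}\|[\sfb_j(u),\alpha^L_{u,s}A]\|\,du\Bigr|.
\]
By Lemma \ref{lem:comm} this tends to zero as $L\to\infty$, locally uniformly in $t$ and $s$. The limits $\alpha_{t,s}$ extend to $*$-homomorphisms of $\SA$ with $\alpha_{t,u}\alpha_{u,s}=\alpha_{t,s}$ and $\alpha_{s,s}=1$, so they are automorphisms. They satisfy (\ref{eq:flow}), which proves (a).

By (\ref{eq:interp}) the convergence holds in $\dal$. We may therefore pass to the limit in the equations
\[
\alpha_{t,s}A-A=\int_s^t\sF_u(\alpha_{u,s}A)\,du=\int_s^t\alpha_{t,u}\sF_u(A)\,du.
\]
Since (\ref{eq:flow}) is uniform in $x$, the flow acts on $\N_n$, $n\ge1$, by operators which are equicontinuous for bounded $|t-s|$. The equations above, read componentwise, show that $\alpha_{t,s}\sa$ is locally Lipschitz in $t$ and $s$ for every norm of $\N_n$. Their integrands are then continuous in $\N_n$, so they may be differentiated there. The case $n=0$ follows from $\alpha\circ\p\sa\circ\alpha^{-1}=\p(\alpha\sa)$. This proves (b).

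\subsection{Parameters}

By (b), formula (\ref{eq:duhamel}) holds in $\N$. Together with equicontinuity, it shows first that $\alpha^m_{t,s}\sa$ is jointly continuous in $m,t,s,\sa$. It then shows that, for any coordinate $y$ of $m$,
\[
\frac{\p}{\p y}\bigl(\alpha^m_{t,s}\sa\bigr)=\alpha^m_{t,s}\frac{\p\sa}{\p y}+\int_s^t\alpha^m_{t,u}\Bigl\{\frac{\p\sF^m_u}{\p y},\alpha^m_{u,s}\sa\Bigr\}\,du.
\]
Suppose the flow preserves the class of functions with $r$ derivatives in $m$, jointly continuous in $m$ and in auxiliary variables such as $t,u,s$. The formula shows that it then does so for $r+1$. This proves (c).\qed

\section{Comparison with the brick expansion}

In \cite{KS} a derivation is encoded by a function on bricks, that is, on half-open boxes $Y$ with integer corners. Let $\mathfrak d^Y$ be the space of elements of $\dal$ supported in $Y$ and orthogonal, for the trace, to those supported in smaller bricks. The space $\mathfrak D_{al}$ consists of the functions $\Phi^Y\in\mathfrak d^Y$ with $\|\Phi^Y\|=O((\diam Y)^{-\infty})$, topologized by the corresponding weighted supremum norms. The subspace $\mathfrak D_l$ consists of those vanishing on all large bricks. We check that $\Phi\mapsto\sum_Y[\Phi^Y,\cdot\,]$ identifies $\mathfrak D_{al}$ with $\N_0$, and $\mathfrak D_l$ with the finite-range derivations.

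Every smaller brick in $Y$ misses one of the $2d$ boundary slabs $S\subset Y$ of unit thickness. So the orthogonal projection onto $\mathfrak d^Y$ is
\[
E_Y=\Pi_{\Lambda\setminus Y}\prod_S(1-\Pi_S).
\]
Of two distinct bricks, one has a slab disjoint from the other, so $E_YE_{Y'}=0$ for $Y\ne Y'$. For each slab, $\|E_YA\|\le4^d\sum_{k\in S}\rho_k(A)$. For a given site $j$, some slab is at distance at least $\diam(Y,j)/(2\sqrt d)-1$ from $j$. Hence, for $\sa\in\N_1$,
\[
\|E_Y\sa_j\|=O(\diam(Y,j)^{-\infty}),
\]
and $\sa\mapsto\Phi^Y=\sum_jE_Y\sa_j$ is a continuous map $\N_1\to\mathfrak D_{al}$. It vanishes on $\p\N_2$ by skew-symmetry, so by Theorem \ref{thm:noether} it descends to $\N_0$. The identity $\sum_YE_YA=A$ holds for local traceless $A$ by the definition of $\mathfrak d^Y$, and for all $A\in\dal$ by continuity. Thus $\sum_Y[\Phi^Y,\cdot\,]=\p\sa$, and the map on $\N_0$ is injective.

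Conversely, given $\Phi$, choose a site $j(Y)$ in each brick with $\mathfrak d^Y\neq0$, and put $\sa_j=\sum_{j(Y)=j}\Phi^Y$. Then
\[
\rho_k(\sa_j)\le2\sum_{Y\ni j,k}\|\Phi^Y\|=O(|j-k|^{-\infty}),
\]
and $\sum_jE_Y\sa_j=\Phi^Y$. This gives a continuous inverse. Both maps preserve finite range.

\begin{thebibliography}{99}

\bibitem{KitaevTalk} A. Kitaev, Differential forms on the space of statistical mechanical lattice models, talk at \emph{Between Topology and Quantum Field Theory}, Austin, 2019.

\bibitem{KSp} A. Kapustin and L. Spodyneiko, Higher-dimensional generalizations of the Berry curvature, arXiv:2001.03454.

\bibitem{KS} A. Kapustin and N. Sopenko, Local Noether theorem for quantum lattice systems and topological invariants of gapped states, J. Math. Phys. 63 (2022), 091903; arXiv:2201.01327.

\bibitem{AKS} A. Artymowicz, A. Kapustin and N. Sopenko, Quantization of the higher Berry curvature and the higher Thouless pump, arXiv:2305.06399.

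\bibitem{AKY} A. Artymowicz, A. Kapustin and B. Yang, A mathematical theory of topological invariants of quantum lattice systems, arXiv:2410.19287.

\bibitem{Kubota} Y. Kubota, Stable homotopy theory of invertible gapped quantum spin systems I: Kitaev's $\Omega$-spectrum, arXiv:2503.12618.

\bibitem{HW} M. B. Hastings and X.-G. Wen, Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance, Phys. Rev. B 72 (2005), 045141.

\bibitem{KitaevAnyons} A. Kitaev, Anyons in an exactly solved model and beyond, Ann. Phys. 321 (2006), 2--111.

\bibitem{Osborne} T. J. Osborne, Simulating adiabatic evolution of gapped spin systems, Phys. Rev. A 75 (2007), 032321.

\bibitem{MZ} A. W. Majewski and B. Zegarli\'nski, Quantum stochastic dynamics I: spin systems on a lattice, Math. Phys. Electron. J. 1 (1995).

\bibitem{Kozlov} O. K. Kozlov, Gibbs description of a system of random variables, Probl. Inf. Transm. 10 (1974), 258--265.

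\bibitem{LR} E. H. Lieb and D. W. Robinson, The finite group velocity of quantum spin systems, Commun. Math. Phys. 28 (1972), 251--257.

\bibitem{NOS} B. Nachtergaele, Y. Ogata and R. Sims, Propagation of correlations in quantum lattice systems, J. Stat. Phys. 124 (2006), 1--13.

\bibitem{FGCG} M. Foss-Feig, Z.-X. Gong, C. W. Clark and A. V. Gorshkov, Nearly linear light cones in long-range interacting quantum systems, Phys. Rev. Lett. 114 (2015), 157201.

\bibitem{MKN} T. Matsuta, T. Koma and S. Nakamura, Improving the Lieb-Robinson bound for long-range interactions, Ann. Henri Poincar\'e 18 (2017), 519--528.

\bibitem{BTW} L. Becker, S. Teufel and M. Wesle, Automorphic equivalence within gapped phases of infinitely extended fermion systems, arXiv:2507.13321.

\bibitem{Fedosov} B. V. Fedosov, A simple geometrical construction of deformation quantization, J. Differential Geom. 40 (1994), 213--238.

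\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
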